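\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WH}{W^{(H)}}
\newcommand{\BH}[1]{B_{#1}^{(H)}}
\newcommand{\tX}{\tilde X}
\newcommand{\di}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of the Strong Approximation of Fractional Brownian
Motion by Nested Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Szabados (2001) proved that moving averages of the ``twist and shrink''
random walks converge to fractional Brownian motion, almost surely and
uniformly on compacts, if the Hurst parameter $H$ exceeds $\frac14$. With
$N$ steps his error bound is $O(N^{-\min(H-\frac14,\frac14)}\log N)$.

We give a short proof of this theorem, including its explicit constants.
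The steps of a walk are taken in pairs. Once it is known which pairs cancel,
the difference of two consecutive approximations is a single sum of
independent signs, and Hoeffding's inequality applies to it. No result on
the approximation of ordinary Brownian motion is used. The argument also
shows that the same construction converges for every $H\in(0,1)$, at the
better rate $O(N^{-H/2}(\log N)^{(1+H)/2})$.
\end{abstract}

\section{Fractional Brownian motion and its approximations}

Fractional Brownian motion (fBM) is the self-similar Gaussian process with
stationary increments; its law is governed by the \emph{Hurst parameter}
$H\in(0,1)$. Put $a=H-\frac12$, $\Gamma_H=\Gamma(H+\frac12)$, and
\[
g(x)=\begin{cases}x^a&(x>0),\\ 0&(x\le0),\end{cases}
\qquad h_t(s)=g(t-s)-g(-s).
\]
Then $h_t\in L^2(\mathbb R)$, and Mandelbrot and van Ness (1968) defined fBM
from a two-sided Brownian motion (BM) $W$ by
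\begin{equation}\label{eq:mvn}
\WH(t)=\frac1{\Gamma_H}\int_{\mathbb R}h_t(s)\di W(s)\qquad(t\ge0).
\end{equation}
So an fBM is a continuous, centered Gaussian process with covariance
$\Gamma_H^{-2}\int h_th_{t'}$.

Weak convergence of moving averages to fBM goes back to Davydov (1970); see
Lindstr\o m (2007) for simple random walks (RWs). To obtain almost sure
convergence, Szabados (2001) replaced $W$ in (\ref{eq:mvn}) by the nested RWs
of Knight (1962), R\'ev\'esz (1990) and Szabados (1996). His proof starts from
the known rate at which these walks approach BM. It splits the difference of
two consecutive approximations into four sums, estimates each by binomial
series, and identifies the limit by a separate integration by parts argument.

The later strong approximations known to us concern other processes.
Garz\'on, Gorostiza and Le\'on (2009) use transport processes. Ohashi and de
Souza (2020) apply a Volterra kernel to a walk that jumps at Brownian hitting
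times; for $H<\frac12$ their $L^p$ rate has an exponent arbitrarily close to
the $H/2$ found below. We know of no other proof of Szabados's theorem.

From Szabados (2001) we keep the plan of comparing consecutive levels, the
large deviation inequality, and the passage from grid points to all times.
The new step is formula (\ref{eq:key}), which together with the deterministic
Lemma~\ref{le:kernel} replaces both the four sums and the results on BM
behind them. The proof is complete in Sections 2--4. Section 5 treats the
variant in which the walks come from the Koml\'os--Major--Tusn\'ady (KMT)
approximation.

\section{The nested random walks, two steps at a time}

We recall the construction of Szabados (1996), giving the index $n$ to the
step from time $n$ to time $n+1$. A \emph{fair sign} equals $\pm1$ with
probability $\frac12$ each. Let $X_m(n)$ $(m\ge0,\ n\in\Z)$ be independent
fair signs, and let $\tX_0=X_0$. Suppose $\tX_m$ is defined. Cut
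$X_{m+1}(0),X_{m+1}(1),\dots$ into \emph{bridges} numbered $r=0,1,\dots$,
each of which ends as soon as its sum is $\pm2$. In the same way cut
$X_{m+1}(-1),X_{m+1}(-2),\dots$ into bridges numbered $r=-1,-2,\dots$.
\emph{Twisting} multiplies bridge $r$ by the sign that makes its sum
$2\tX_m(r)$; the resulting sequence is $\tX_{m+1}$. \emph{Shrinking} gives the
piecewise linear path $B_m$ with $B_m(0)=0$ and increment $2^{-m}\tX_m(n)$
over the \emph{cell} $[n4^{-m},(n+1)4^{-m}]$.

Fix $m$, and describe the $j$th pair of steps of level $m+1$ by
\[
\xi_j=\tX_{m+1}(2j),\qquad \eta_j=\tX_{m+1}(2j)\,\tX_{m+1}(2j+1)
\qquad(j\in\Z).
\]
The pair is a \emph{move} if $\eta_j=1$ and a \emph{return} if $\eta_j=-1$.
(Szabados (1996, Section 3) uses this classification to find the law of the
length of a bridge.) Let $\dots<j(-1)<0\le j(0)<j(1)<\cdots$ be the indices of
the moves, and define $R_j$ $(j\in\Z)$ by $R_0=0$ and $R_{j+1}-R_j=\eta_j$.

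\begin{lem}\label{le:pairs}
Each sequence $\tX_m$ consists of independent fair signs. The variables
$\xi_j,\eta_j$ $(j\in\Z)$ are independent fair signs as well, and
\begin{equation}\label{eq:pairs}
\tX_m(r)=\xi_{j(r)},\qquad 2r=j(r)+R_{j(r)}\qquad(r\in\Z).
\end{equation}
\end{lem}

\begin{proof}
A bridge is a possibly empty run of returns closed by one move, which gives
the first identity. The quantity $j+R_j$ vanishes at $j=0$, grows by $2$
across a move, and is unchanged across a return. This gives the second.

Assume inductively that $\tX_m$ consists of independent fair signs. Twisting
does not alter $\eta$, so the $\eta_j$, the $X_{m+1}(2j)$ and the $\tX_m(r)$
together are independent fair signs. Condition on $\eta$. At the moves, the
$\xi_j$ are the $\tX_m(r)$. At a return in bridge $r$,
\[
\xi_j=X_{m+1}(2j)\cdot X_{m+1}(2j(r))\,\tX_m(r).
\]
These are independent fair signs even when all the $X_{m+1}(2j(r))$ and
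$\tX_m(r)$ are given. So, given $\eta$, all the $\xi_j$ are independent fair
signs. The claims for $(\xi,\eta)$ and for $\tX_{m+1}$ follow.
\end{proof}

Thus the time lag between two levels is measured by $R$, which is itself a
simple RW and is independent of the signs $\xi$.

\section{Moving averages of the walks}

The \emph{$m$th approximation of fBM} is defined for integers $k\ge0$ by
\begin{equation}\label{eq:def}
\BH m(k4^{-m})
=\frac{2^{-m}}{\Gamma_H}\sum_{n\in\Z}h_{k4^{-m}}(n4^{-m})\,\tX_m(n)
=\frac{4^{-Hm}}{\Gamma_H}\sum_{n\in\Z}h_k(n)\,\tX_m(n),
\end{equation}
and is linear on each cell. We use the notation
\[
a_+=\max(a,0),\qquad \rho=\frac{|a|}{\sqrt{1-H}},\qquad
\log_*x=\max(1,\log x),\qquad N=K4^m,
\]
where $[0,K]$ is the time interval considered. Throughout, $C\ge\frac32$.
Since $|a|<\frac12$, the mean value theorem gives
\begin{equation}\label{eq:der}
|h_k'(-x)|\le k\,x^{a-2}\qquad(x>0).
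\end{equation}
The inequality of Hoeffding (1963) says that for independent fair signs
$\epsilon_n$ and real numbers $d_n$ with $\|d\|^2=\sum d_n^2<\infty$,
\begin{equation}\label{eq:hoef}
\Pb\Big\{\Big|\sum_nd_n\epsilon_n\Big|>\|d\|\sqrt{2C\log x}\Big\}
\le2x^{-C}\qquad(x\ge1).
\end{equation}
(Such a series converges a.s., and Fatou's lemma extends the inequality from
finite sums.) The following two facts use only that each $\tX_m$ consists of
independent fair signs.

\medskip
\emph{(a) It is enough to compare two levels at grid points.}
The increment of $\Gamma_H4^{Hm}\BH m$ over the $k$th cell is
\[
\tX_m(k)+\sum_{v\ge1}\big[(v+1)^a-v^a\big]\tX_m(k-v).
\]
The squares of the brackets add up to at most
$a^2\sum v^{2H-3}\le\frac32\rho^2$. In particular, the series in
(\ref{eq:def}) converge a.s. Let $N\ge1$. Then $[0,K]$ is covered by
$\lceil N\rceil\le2N$ cells. Their left endpoints are the points $k4^{-m-1}$
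with $k\in4\Z$, $0\le k<4N$. At such a point, since
$h_k(4r)=4^ah_{k/4}(r)$, the value of $\Gamma_H4^{H(m+1)}(\BH{m+1}-\BH m)$ is
\begin{equation}\label{eq:D}
D_k=\sum_nh_k(n)\,\tX_{m+1}(n)-2\sum_rh_k(4r)\,\tX_m(r).
\end{equation}
Each cell carries one increment of level $m$ and four of level $m+1$. Apply
(\ref{eq:hoef}) with $x=10N$ to all of them. Outside an event of probability
at most $2(10N)^{1-C}\le\frac23N^{1-C}$, we get
\begin{equation}\label{eq:grid}
\Gamma_H4^{Hm}\max_{[0,K]}\big|\BH{m+1}-\BH m\big|
\le\max_k|D_k|+5+5\rho\sqrt{3C\log(10N)}.
\end{equation}

\emph{(b) A continuous a.s. limit of $\BH m$ is an fBM.}
Take finitely many dyadic rationals $t_l>0$ and real numbers $u_l$. Put
$f=\sum u_lh_{t_l}$ and $f_m(s)=f(4^{-m}\lfloor4^ms\rfloor)$. For large $m$
every $t_l$ is a grid point, and
\[
\Gamma_H\sum_lu_l\BH m(t_l)=\sum_nd_n\tX_m(n),\qquad d_n=2^{-m}f(n4^{-m}).
\]
Here $d_n^2$ is the integral of $f_m^2$ over the $n$th cell. The function
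$|h_t|$ is nondecreasing on $(-\infty,0)$, monotone on $[0,t)$, and zero from
$t$ on. So $|f_m|$ is bounded by the square integrable function
$\sum|u_l|(|h_{t_l}|+t_l^a\mathbf 1_{[0,t_l)})$. As $f_m\to f$ a.e., it follows
that $\sum d_n^2\to\int f^2$ and $\max|d_n|\to0$. Therefore
\[
\E\exp\Big(\mathrm i\sum_nd_n\tX_m(n)\Big)=\prod_n\cos d_n
\longrightarrow\exp\Big(-\frac12\int f^2\Big).
\]
So the limit has the finite dimensional distributions of fBM at dyadic times,
and by continuity at all times.

\section{Convergence of the moving averages to fBM}

In this section $c$ denotes positive constants that \emph{depend only on $C$}
and may change from place to place. Let $N\ge1$ and put
\[
M=(16C)^2N,\qquad \varphi(x)=2\sqrt{Cx\log x},\qquad L=\varphi(M).
\]
Since $\log x\le\sqrt x$, we have $2\le\varphi(x)\le x/2$ for $x\ge M$. The
function $\varphi$ will bound the time lags. Their effect is measured by
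\[
\sigma^2=\sum_{1\le v\le2M}v^{2a}\min(1,L/v)^2\ \ge1 .
\]
Splitting this sum at $v=L$, or else using $v^{2a}\le(2M)^{2a_+}$, and
comparing with integrals, we get
\begin{equation}\label{eq:sigma}
\sigma^2\le\frac{L^{2H}}H+\frac{L^{2H}}{1-H},\qquad
\sigma^2\le2L\,(2M)^{2a_+}.
\end{equation}

\begin{lem}\label{le:kernel}
Let $n\mapsto n'$ be a one-to-one map of a set $A\subset\Z$ into $\Z$, with
$|n'-n|\le\varphi(\max(M,|n|))$. Then for every integer $k\in[0,M/2]$,
\[
\sum_{n\in A}\big[h_k(n)-h_k(n')\big]^2\le c\,\sigma^2 .
\]
\end{lem}

\begin{proof}
If $n>M$, then $n,n'>M/2\ge k$ and the term is zero.

If $|n|\le M$, treat the two summands of $h_k$ separately. For $p=0$ or $p=k$
put $v=p-n$ and $v'=p-n'$, so that $v\le2M$ and $|v-v'|\le L$. When $v\le2L$,
use $[g(v)-g(v')]^2\le g(v)^2+g(v')^2$. As the map is one-to-one, these terms
total at most $2\sum_{1\le v\le3L}v^{2a}\le18\sigma^2$. When $v>2L$, we have
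$|g(v)-g(v')|\le L|a|(v/2)^{a-1}\le2Lv^{a-1}$, and the squares total at most
$4\sigma^2$.

If $n=-v<-M$, then $n'\le-v/2$. By (\ref{eq:der}) these terms total at most
\[
\sum_{v>M}\varphi(v)^2M^2(v/2)^{2a-4}
\le cM^{2a+1}\sum_{v>M}\frac{\log v}{v^2}\le cM^{2a}\log M .
\]
This suffices, because the terms of $\sigma^2$ with $v>M$ already add up to at
least $\frac M2L^2(2M)^{2a-2}\ge\frac13M^{2a}\log M$.
\end{proof}

\begin{lem}\label{le:step}
For any $H\in(0,1)$ and $N=K4^m\ge1$, with probability at least $1-N^{1-C}$,
\[
\max_{[0,K]}\big|\BH{m+1}-\BH m\big|
\le\frac c{\Gamma_H}\,4^{-Hm}(\sigma+\rho)\sqrt{\log_*N}.
\]
\end{lem}

\begin{proof}
Group the first sum in (\ref{eq:D}) into pairs, and use (\ref{eq:pairs}) to
write the second as a sum over the moves. Neither operation changes the order
of the terms. We obtain
\begin{equation}\label{eq:key}
\begin{gathered}
D_k=\sum_jd_j\,\xi_j,\\
d_j=\eta_j\big[h_k(2j+1)-h_k(2j)\big]
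+(1+\eta_j)\big[h_k(2j)-h_k(2j+2R_j)\big].
\end{gathered}
\end{equation}
The coefficients $d_j$ depend on $\eta$, but not on $\xi$.

Let $G$ be the event that $|2R_j|\le\varphi(\max(M,|2j|))$ for all $j$. By
(\ref{eq:hoef}) with $x=\max(M,|2j|)$, it fails with probability at most
\[
\sum_{j\ne0}2\max(M,|2j|)^{-C}\le2\int_0^\infty\max(M,u)^{-C}\di u\le6M^{1-C}.
\]
Fix a sequence $\eta$ for which $G$ holds. Lemma~\ref{le:kernel} applies to the
map $2j\mapsto2j+1$. It also applies to $2j\mapsto2j+2R_j$ restricted to the
moves, for this is the one-to-one map $2j(r)\mapsto4r$. Since $1+\eta_j=0$ at
the returns, we get $\|d\|\le c\sigma$.

Now apply (\ref{eq:hoef}) with $x=M$, conditionally on $\eta$, to each of the
at most $2N$ sums $D_k$. It gives $\max_k|D_k|\le c\sigma\sqrt{\log M}$, except
with conditional probability at most $4NM^{-C}\le M^{1-C}$. Insert this into
(\ref{eq:grid}). The exceptional probabilities add up to at most
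$7M^{1-C}+\frac23N^{1-C}\le N^{1-C}$, as $M\ge24^2N$.
\end{proof}

Summing over the levels gives the main result.

\begin{thm}\label{th:main}
For every $H\in(0,1)$ there is an fBM $\WH$ such that, almost surely,
$\BH m\to\WH$ uniformly on compact intervals. Let $K>0$, $C\ge\frac32$ and
$N=K2^{2m}$. Then
\begin{equation}\label{eq:main}
\Pb\Big\{\max_{0\le t\le K}\big|\WH(t)-\BH m(t)\big|\ge\varepsilon\Big\}
\le2N^{1-C}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] $H\in(0,1)$, $m\ge0$, and
$\varepsilon=c(H,C)\,K^HN^{-H/2}(\log_*N)^{(1+H)/2}$, with a suitable constant
$c(H,C)$.
\item[(ii)] $H\in(\frac14,1)$, $m\ge m_0(C)$, and
$\varepsilon=\alpha\,(1-2^{-\beta})^{-2}\,m2^{-\beta m}$, where
$\beta=\min(2H-\frac12,\frac12)$ and
\[
\alpha=\frac1{12\,\Gamma_H}
\Big[\rho\,(\log_*K)^{\frac12}+K^{\frac14+a_+}(\log_*K)^{\frac34}\Big].
\]
\end{itemize}
\end{thm}

\begin{proof}
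We may assume $N\ge1$, since (\ref{eq:main}) is trivial otherwise. Let
$\delta_m$ be the bound of Lemma~\ref{le:step} at level $m$. The bounds
$\delta_m,\delta_{m+1},\dots$ hold simultaneously outside an event of
probability at most $\sum_{i\ge0}(4^iN)^{1-C}\le2N^{1-C}$. So we only have to
show that $\sum_{i\ge0}\delta_{m+i}<\varepsilon$.

Use the first bound in (\ref{eq:sigma}), together with
$L\le c\sqrt{N\log_*N}$ and $\log_*(4^iN)\le(1+2i)\log_*N$. This gives
\[
\delta_{m+i}\le c'(H,C)\,(1+2i)\,2^{-Hi}\,K^HN^{-H/2}(\log_*N)^{(1+H)/2},
\]
which is summable in $i$. By the Borel--Cantelli lemma $\BH m$ a.s. converges
uniformly on every $[0,K]$. The limit is an fBM by Section 3(b), and (i)
follows.

For (ii), the second bound in (\ref{eq:sigma}) gives
$\sigma\le cN^{\frac14+a_+}(\log_*N)^{\frac14}$. For $m\ge1$ we also have
\[
\log_*N\le3m\log_*K,\qquad
4^{-Hm}N^{\frac14+a_+}=K^{\frac14+a_+}2^{-\beta m},\qquad
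4^{-Hm}\le2^{-\beta m}.
\]
Hence $\delta_m\le c_1\alpha\,m^{3/4}2^{-\beta m}$, where $c_1$ depends only on
$C$. Choose an integer $m_0(C)>c_1^4$. For $m\ge m_0(C)$,
\begin{equation}\label{eq:sum}
\sum_{i\ge0}\delta_{m+i}<\alpha\sum_{i\ge0}(m+i)2^{-\beta(m+i)}
\le\alpha\,m2^{-\beta m}\sum_{i\ge0}(1+i)2^{-\beta i}
=\frac{\alpha\,m2^{-\beta m}}{(1-2^{-\beta})^2},
\end{equation}
as required.
\end{proof}

Case (ii) contains Theorem 2 of Szabados (2001). That theorem assumes $C\ge3$
and has $9N^{1-C}$ in place of $2N^{1-C}$. Its constant $\alpha(H,K)$ arises
from our $\alpha$ by deleting the factor $\frac1{12}$ and enlarging
$K^{\frac14+a_+}$ to
\[
8K^{\frac14}+36|a|K^{H-\frac14}\quad(H<\tfrac12),\qquad
(5+312|a|)K^{H-\frac14}\quad(H>\tfrac12).
\]
As in that theorem, the threshold for $m$ depends on neither $H$ nor $K$. For
$H=\frac12$ we have $\BH m=B_m$ and $(1-2^{-\beta})^{-2}<12$, so his Theorem~1,
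on the convergence of $B_m$ to a BM $W$, is obtained as a special case.

Although this is not part of the theorem, the limit is exactly the integral
(\ref{eq:mvn}) of $W=\lim B_m$, the limit being taken on both half-axes. Take
$f=h_t$ in Section 3(b), and let $\psi$ be a step function with compact support
and dyadic jump points. For large $m$ the second moment of
$\Gamma_H\BH m(t)-\int\psi\di B_m$ is $\int(f_m-\psi)^2$. By Fatou's lemma, that
of $\Gamma_H\WH(t)-\int\psi\di W$ is at most $\int(h_t-\psi)^2$. Now let
$\psi\to h_t$ in $L^2$.

\section{The construction based on the KMT approximation}

Szabados (2001) also applies (\ref{eq:def}) to a different sequence of walks.
Koml\'os, Major and Tusn\'ady (1975, 1976) couple a simple symmetric RW $S$
with a BM $W$ so that, for some positive constants $C_0,K_0,\lambda$,
\begin{equation}\label{eq:kmt}
\Pb\Big\{\max_{0\le k\le n}|S(k)-W(k)|>C_0\log n+x\Big\}\le K_0e^{-\lambda x}
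\qquad(n\ge1,\ x>0).
\end{equation}
We may assume $C_0\ge1$ and $\lambda C_0\ge2$. Given a two-sided BM $W$, let
$S_m$ be a two-sided simple symmetric RW, coupled in this way with
$2^mW(4^{-m}\,\cdot)$ on each half-axis. Define $B_m^{*(H)}$ by (\ref{eq:def}),
with $S_m(n+1)-S_m(n)$ in place of $\tX_m(n)$.

Section 3 still applies, but these walks are not nested. So we estimate $D_k$
by summation by parts, as Szabados does. On the finer grid one sum is enough.

\begin{thm}\label{th:kmt}
For every $H\in(0,1)$, $B_m^{*(H)}$ a.s. converges to an fBM $\WH$, uniformly
on compact intervals. For $m\ge1$, $K>0$ and $C\ge\frac32$,
\[
\Pb\Big\{\max_{[0,K]}\big|\WH-B_m^{*(H)}\big|
\ge\frac{\alpha^*\,m2^{-\beta^*m}}{(1-2^{-\beta^*})^2}\Big\}
\le2N^{1-C}+2K_0N^{-\lambda C_0},
\]
where $\beta^*=\min(2H,1)$ and, with an absolute constant $b\ge1$,
\[
\alpha^*=\Gamma_H^{-1}\big[20\rho\sqrt{C\log_*K}+b\,C_0K^{a_+}\log_*K\big].
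\]
\end{thm}

\begin{proof}
Here $c$ denotes absolute constants. Let $N\ge1$, $Q=4\lceil N\rceil$ and
$U(n)=S_{m+1}(n)-2S_m(\lceil n/4\rceil)$. Use (\ref{eq:kmt}) with $n=4^iQ$
$(i\ge0)$ and $x=C_0\log n$, at both levels and on both half-axes. Outside an
event of probability at most
$4K_0\sum_i(4^iQ)^{-\lambda C_0}\le K_0N^{-\lambda C_0}$, we get
$|U(n)|\le3+6C_0\log(4^iQ)$ whenever $|n|\le4^iQ$. Hence
$|U(n)|\le cC_0\log\max(Q,|n|)$ for all $n$. By (\ref{eq:D}),
\[
D_k=\sum_nh_k(n)\big[U(n+1)-U(n)\big]=\sum_n\big[h_k(n-1)-h_k(n)\big]U(n);
\]
there is no boundary term because $h_k(n)=O(|n|^{a-1})$.

On the integers $|h_k|\le Q^{a_+}$, and $h_k$ is monotone on each of the ranges
$n<0$, $0\le n<k$ and $n\ge k$. So its total variation there is at most
$cQ^{a_+}$. Using this for $n\ge-Q$ and (\ref{eq:der}) for $n<-Q$,
\[
|D_k|\le cC_0\Big(Q^{a_+}\log Q+Q\sum_{v>Q}v^{a-2}\log v\Big)
\le cC_0N^{a_+}m\log_*K .
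\]
Since $\log(10N)\le5m\log_*K$, (\ref{eq:grid}) now gives
$\max_{[0,K]}|B_{m+1}^{*(H)}-B_m^{*(H)}|<\alpha^*m2^{-\beta^*m}$, except with
probability at most $N^{1-C}+K_0N^{-\lambda C_0}$. Sum over the levels as in
(\ref{eq:sum}), and apply the Borel--Cantelli lemma and Section 3(b).
\end{proof}

Theorem 3 of Szabados (2001) has explicit factors, all at least $33$, where we
have $b$. We have not computed $b$. However, (\ref{eq:kmt}) stays true when
$(C_0,\lambda)$ is replaced by $(bC_0,\lambda/b)$, which leaves $\lambda C_0$
unchanged, and for this choice of the KMT constants his inequality follows
from Theorem~\ref{th:kmt}. His conjecture that the rate $O(N^{-H}\log N)$ is
attainable also for $H>\frac12$ is not addressed here.

\end{document}
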